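\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\rmd}{{\mathrm{d}}}

\begin{document}
\title{\sffamily\bfseries\Large Existence, Uniqueness and Stability of the Random-Anisotropy Fixed Point at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order/disorder transition of the random-anisotropy (RA) $O(N)$ model in $d=4+\epsilon$ is attributed to a non-analytic functional RG fixed point, known so far from numerical integration and from a formal series in $1/N$. We treat the 1-loop equation at finite $N$. For every $N\ge 10$, which is the whole range found numerically, we prove that there is a fixed point at which the random anisotropies of all even ranks have positive variance. Every such physical fixed point has a cusp and obeys $\eta>\epsilon/(N-4)$, and none exists for $d\le4$. For all sufficiently large $N$ we prove that it is unique, that the $1/N$ series is asymptotic to it, and that it has exactly one unstable direction. We obtain all correction-to-scaling exponents of the disorder correlator to first order in $1/N$. The leading one is $\omega=\epsilon\,[1+130/(N-2)+O(N^{-2})]$.
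\end{abstract}
\maketitle

Near four dimensions, a magnet with $N$-component unit spins and isotropically distributed random anisotropy is described by the replicated sigma model
\begin{equation}
{\cal S}=\int\rmd^dx\Big[\frac1{2T}\sum_a(\nabla\vec n_a)^2-\frac1{2T^2}\sum_{ab}R(\phi_{ab})\Big],\qquad \cos\phi_{ab}=\vec n_a\cdot\vec n_b ,
\end{equation}
with $R(\pi-\phi)=R(\phi)$. Set $m=N-2$, $\mu=1/m$ and $\epsilon=d-4$. At $T=0$ and 1-loop order, the rescaled correlator obeys \cite{Fisher}
\begin{equation}\label{flow}
\partial_\ell R=-\epsilon R+Q(R,R)+a(\Delta+2m)R,\qquad a=-R''(0),
\end{equation}
where primes denote $\partial_\phi$, $\Delta=\partial_\phi^2+m\cot\phi\,\partial_\phi$, and $Q(f,g)=\frac12(f''g''+mf'g'/\sin^2\phi)$. At a fixed point (FP), $\eta=a$ and $\bar\eta=(N-1)a-\epsilon$. Dimensional reduction would give $\eta=\bar\eta=\epsilon/m$. Our results are theorems about Eq.~(\ref{flow}), for integer $N$.

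Feldman \cite{Feldman} derived the form of the cusp at $\phi=0$, and found numerically that the RA FP below four dimensions is absent for $N\ge10$. A FP above four dimensions is found numerically for $N>9.4412$ \cite{LW1,TT,Fedorenko}. At $N=\infty$, Le Doussal and Wiese \cite{LW1} obtained a family of non-analytic FPs indexed by $n$, whose physical relevance was disputed in Ref.~\cite{SMI}. In Ref.~\cite{LW2} they expanded the $n=3$ member to high order,
\begin{equation}\label{series}
\eta=\epsilon\mu\big(\tfrac32+23\mu-\tfrac{1750}3\mu^2+\dots\big),
\end{equation}
and concluded from the expansion that it is physical and once unstable. Tissier and Tarjus \cite{TT} studied the same solution and its stability at large $N$, and showed that the RA flow generates a cusp for any $N$. The case $N=\infty$ was reconsidered in Ref.~\cite{MT}. However, $1/N$ multiplies the highest derivative in Eq.~(\ref{flow}). A formal series thus does not establish that a solution exists, and it controls neither the variances nor the perturbations whose rank is comparable to $N$. To our knowledge these questions have remained open, and the stability spectrum has not been given beyond $N=\infty$.

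Let us first say what {\it physical} means at finite $N$. Let $P_l=P_l^{(m)}$ be the Gegenbauer polynomial of index $m/2$, normalized by $P_l(1)=1$. We call $R$ physical if
\begin{equation}
R(\phi)=r_0+\sum_{l=2,4,\dots}r_lP_l(\cos\phi),\qquad r_l\ge0\quad(l\geq2),\qquad 0<a<\infty .
\end{equation}
By Schoenberg's theorem \cite{Schoenberg}, $r_l\ge0$ is necessary and sufficient for $R-r_0$ to be the covariance of a random potential on the sphere, and $r_l$ is the variance of its rank-$l$ part. The condition used in \cite{LW2}, positive Taylor coefficients in $\cos\phi$, is sufficient. We prove the following.

{\it (i) Let $N\ge10$. A physical FP exists if and only if $\epsilon>0$. Every physical FP has $r_l>0$ for all even $l\ge2$, has a cusp $R'''(0^+)>0$, and obeys}
\begin{equation}\label{bounds}
\eta>\frac{\epsilon}{N-4},\qquad\bar\eta>\frac{3\epsilon}{N-4}.
\end{equation}

{\it (ii) There is an $N_0$ such that for $N\ge N_0$ and $\epsilon>0$ the physical FP is unique. The $1/N$ series around the $n=3$ solution is asymptotic to it to all orders.}

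{\it (iii) For $N\ge N_0$, and disregarding the constant shift of $R$, the linearized flow has the simple eigenvalue $\epsilon$. All other eigenvalues have real part at most $-\epsilon\,[1-O(\mu)]$. For each fixed $j\ge1$ and large $N$, the $j$-th of them, in order of decreasing real part, is real and equals $-\omega_j$, with}
\begin{equation}\label{omega}
\frac{\omega_j}{\epsilon}=j+\mu\Big[38+\frac{170j+22j^2}{3}+28\,\delta_{j1}-\frac{16}3\,\delta_{j2}\Big]+O(\mu^2).
\end{equation}

We begin by rewriting the FP equation. Put
\[
U=R/a,\qquad \lambda=2m-\epsilon/a,\qquad \theta=\lambda-m,\qquad t=2N-\lambda=4+\epsilon/a .
\]
A FP is a solution of
\begin{equation}\label{fp}
{\cal N}[U,\lambda]:=Q(U,U)+\Delta U+\lambda U=0,\qquad U'(0)=0,\quad U''(0)=-1 ,
\end{equation}
and a solution belongs to $\epsilon>0$ precisely when $t>4$. Define $z=\cos\phi$, $y=\rmd U/\rmd z$, $F=1+U''$ and $G=z-y$. For any $U$ with this normalization, completing squares gives
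\begin{equation}\label{square}
2\,[{\cal N}(\phi)-{\cal N}(0)]=F^2+mG^2-W,\qquad W=2\lambda\,[U(0)-U(\phi)]-m\sin^2\phi ,
\end{equation}
and $2{\cal N}(0)=2\lambda U(0)-(m+1)$.

We use these standard facts \cite{AAR}. With $E_l=l(l+m)$, one has $\Delta P_l=-E_lP_l$ and
\begin{equation}\label{rec}
(l+m)P_{l+1}=(2l+m)zP_l-lP_{l-1},\qquad \frac{\rmd P_l}{\rmd z}=\frac{E_l}{m+1}\,y_l,\qquad y_l:=P^{(m+2)}_{l-1}.
\end{equation}
The function $P_l(\cos\phi)$ is a positive combination of $\cos k\phi$ with $k=l,l-2,\dots$. In $P_jP_k=\sum_lg^l_{jk}P_l$, the coefficients are positive for $l=|j-k|,|j-k|+2,\dots,j+k$, and zero otherwise. Finally,
\begin{equation}\label{laplace}
P_l(z)=\big\langle(z+i\tau\sqrt{1-z^2})^l\big\rangle ,
\end{equation}
where $\tau\in[-1,1]$ has density proportional to $(1-\tau^2)^{m/2-1}$.

The weights $w_l=E_lr_l/[(m+1)a]$ of a physical correlator sum to 1. In terms of them,
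\[
y=\sum_l w_ly_l,\qquad F=\sum_l w_l(1-M_l),\qquad M_l=-\frac{m+1}{E_l}\,\partial_\phi^2P_l=(m+1)P_l-mzy_l .
\]
Each $M_l$ is a convex combination of cosines which includes $\cos2\phi$. Hence both series converge uniformly, and $0<F\le2$ on $(0,\pi)$.

To project Eq.~(\ref{fp}) on $P_l$, regard $f$ and $g$ as functions of two points on the sphere. Then $2Q(f,g)$ is the contraction of their mixed second derivatives. The addition theorem, and the identity $2\nabla{\cal Y}_j\cdot\nabla{\cal Y}_k=(\Delta+E_j+E_k){\cal Y}_j{\cal Y}_k$ for spherical harmonics, give $Q(P_j,P_k)=\frac18(\Delta+E_j+E_k)^2P_jP_k$. For $l\ge2$ we obtain
\begin{equation}\label{modes}
(E_l-\lambda)\,w_l=S_l(w):=\frac{m+1}8\sum_{j,k}\frac{E_l(E_j+E_k-E_l)^2}{E_jE_k}\,g^l_{jk}\,w_jw_k .
\end{equation}
The $l=0$ equation only fixes $r_0$. No term of $S_l$ is negative, and $S_2(w)>0$ because of the terms $j=k$. Any physical solution therefore has $w_2>0$ and $t>0$; the latter is the exponent inequality of Ref.~\cite{Feldman}. Since $w_2w_l$ enters $S_{l+2}$ with a positive coefficient, all $w_l$ are positive.

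We can now show that {\it a physical solution of Eq.~(\ref{fp}) exists}. Restrict $w$ to the simplex of weights with $l\le K$. There is a unique $\lambda(w)<E_2=2N$, continuous in $w$, for which the numbers $S_l(w)/(E_l-\lambda)$, $l\le K$, sum to 1. They define a continuous map of the simplex into itself, which has a fixed point by Brouwer's theorem.

For the corresponding $U$, the function ${\cal N}$ is a constant plus a non-negative combination of the $P_l$ with $l>K$. Thus ${\cal N}(\phi)\le{\cal N}(0)$, that is, $F^2+mG^2\le W$. Letting $\phi\to0$ gives $\lambda\ge m$. Since $U(0)-U\le\phi^2/2$, we also get
\[
\sum_lw_l\,[1-M_l(\phi)]=F\le\sqrt{2N}\,\phi\qquad\text{for all }K .
\]
By Eq.~(\ref{laplace}), $M_l(\phi)\to0$ as $l\to\infty$ at fixed $\phi\in(0,\pi)$. The weight beyond some rank $l_0(\phi)$ is therefore at most $2\sqrt{2N}\phi$, uniformly in $K$. Along a subsequence $K\to\infty$, $\lambda$ converges, $w$ converges in $\ell^1$, and $y$ and $F$ converge uniformly. The limit has total weight 1 and solves Eq.~(\ref{modes}) for all $l$.

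Next, {\it every physical solution has a cusp}. The spherical mean of $Q(U,U)$ is at least its $j=k=2$ term, which equals $(m+1)w_2^2/(N+2)$. Subtracting the mean of Eq.~(\ref{fp}) from its value at $\phi=0$ thus gives $\lambda>0$ and the sum rule
\begin{equation}\label{sum}
\sum_le_lw_l\ge\frac N\lambda\Big(1+\frac{2w_2^2}{N+2}\Big),\qquad e_l=\frac{E_2}{E_l}\le1 .
\end{equation}
Hence $\lambda>N$, or $\theta>2$. For $\epsilon>0$ this is Eq.~(\ref{bounds}).

On $(0,\pi)$, $F=\sqrt{W-mG^2}>0$ is an analytic differential equation for $U$. Near $\phi=0$ we have $W=\theta\phi^2+o(\phi^2)$, so $\gamma=G/\phi$ is bounded. From $(G\sin\phi)'=F-2\sin^2\phi$,
\[
\phi\gamma'=\sqrt{(\theta-m\gamma^2)_+}-2\gamma+o(1).
\]
Without the $o(1)$, the right side is positive below $c=\sqrt{\theta/(m+4)}$ and negative above. A solution which stays bounded as $\ln\phi\to-\infty$ must therefore tend to $c$. The variables $(\phi,\gamma,[U(0)-U]/\phi^2)$ obey an autonomous analytic system in $\ln\phi$, with eigenvalues $1$, $-2-m/2$ and $-2$ at $(0,c,\frac12)$. Our solution lies on its unstable manifold. So $U$ is analytic in $\phi$ down to $0^+$, and $U'''(0^+)=2c>0$.

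To complete (i) we show that {\it $t>4$ for $N\ge10$}. Suppose that $t\le4$. In Eq.~(\ref{modes}) for $l=2$ and $l=4$, keep only the terms containing $w_2$, and compute $g^l_{2k}$ from Eq.~(\ref{rec}). This gives
\begin{align}
Aw_2+Bw_4&\le t\le4,\label{I}\\
w_2(D_2w_2+D_4w_4+D_6w_6)&\le(2N+12)\,w_4,\label{II}
\end{align}
with
\begin{gather*}
A=\frac{N(N-2)}{N+4},\qquad B=\frac{12N(N+2)}{(N+4)(N+6)},\\
D_2=\frac{8(N+1)}{N+4},\qquad D_4=\frac{4N(N^2-4)}{(N+4)(N+8)},\qquad D_6=\frac{40(N+2)(N+4)}{(N+8)(N+10)} .
\end{gather*}

For $N\ge15$, insert $e_l\le e_6$ for $l\ge6$, and $N/\lambda\ge\frac12+\frac t{4N}$, into Eq.~(\ref{sum}):
\[
4(N+6)\,w_2+\frac{N(N+8)}{N+2}\,w_4\ge N+12+\frac32t .
\]
By Eq.~(\ref{I}) the left side is at most $t\max\{8.19,(N+8)/8\}$. Thus $N+12\le\max\{26.76,(N+8)/2\}$, which is false.

The five remaining values of $N$ require sharper inequalities, of the form
\begin{equation}\label{III}
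c_2w_2+c_4w_4+c_6w_6\ge c_0,\qquad
\begin{array}{c|cccc}
N&c_2&c_4&c_6&c_0\\ \hline
10&0.5724&0.1571&0.1174&0.3579\\
11&0.538&0.033&0.083&0.294\\
12,13,14&0.537&0.085&0.085&0.295
\end{array}
\end{equation}
Here $c_2,c_4,c_6$ are rounded up and $c_0$ is rounded down. For $11\le N\le14$ they follow from Eq.~(\ref{sum}). On its left side use $e_l\le e_8$ for $l\ge8$. On its right side use $2N/\lambda>1$, $w_2^2\ge w_2-\frac14$, and the tangent bound $N/\lambda\ge N/(2m)-\rho(4-t)$ with $\rho=N/(4m^2)$. Eliminating $t$ by Eq.~(\ref{I}) gives
\[
c_2=1-e_8-\frac1{N+2}-\rho A,\quad c_4=e_4-e_8-\rho B,\quad c_6=e_6-e_8,\quad c_0=\frac N{2m}-4\rho-e_8-\frac1{4(N+2)} .
\]

For $N=10$ we bound $y$ directly. Let $s=2\sin(\phi/2)$ and $\delta=4-t\in[0,4)$, so that $c^2=(8+\delta)/12$. The FP equation reads $J[y]=W[y]$, where
\[
J[y]=F[y]^2+8(z-y)^2,\quad F[y]=1-zy-s\big(1-\tfrac{s^2}4\big)\partial_sy,\quad W[y]=2\lambda\!\int_0^s\! y\,s\,\rmd s-8s^2\big(1-\tfrac{s^2}4\big).
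\]
Its solution starts as $y=1-cs+(\frac16+\frac\delta{42})s^2+\dots$, and for $\delta=0$ the next term is $-cs^3/12$. For small $s>0$ it therefore lies strictly between
\[
y_-=1-cs+\tfrac16s^2-\tfrac1{12}s^3\qquad\text{and}\qquad y_+=1-cs+\big(\tfrac16+\tfrac\delta{30}\big)s^2 .
\]
Let $0<s\le\frac23$. Then $F[y_-]=2cs+(\frac13-\frac{3c}4)s^3+\frac16s^4-\frac5{48}s^5$ is positive, and $F[y_-]^2\ge4csF[y_-]-4c^2s^2$. Also $F[y_+]=2cs-\xi$ with $\frac\delta{10}s^2+(\frac{3c}4-\frac15)s^3\le\xi\le\frac35s$, so that $F[y_+]^2\le4c^2s^2-\frac{16}5cs\,\xi$. It follows that
\begin{align*}
\frac{J[y_-]-W[y_+]}{s^4}&\ge\delta\Big(\frac{2c}{3s}-\frac35-\frac\delta{60}\Big)+\frac{8c}3-\frac{16}9-\Big(\frac89-\frac{2c}3\Big)s-\Big(\frac{5c}{12}-\frac1{18}\Big)s^2\ge\frac{237c-190}{81}>0,\\
\frac{J[y_+]-W[y_-]}{s^4}&\le\delta\Big(-\frac{14c}{75s}+\frac{13}{180}+\frac{2\delta}{225}+\frac s{30}\Big)-\frac{62}{45}+\frac{16c}{25}+\frac{8s}{15}<0 .
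\end{align*}
Consider the first point where $y$ meets one of $y_\pm$. At a contact with $y_-$ we have $F[y]\ge F[y_-]>0$, hence $J[y]\ge J[y_-]>W[y_+]\ge W[y]$. At a contact with $y_+$ we have $0<F[y]\le F[y_+]$, hence $J[y]\le J[y_+]<W[y_-]\le W[y]$. Both are impossible. At $s=\frac23$, i.e.\ $z=\frac79$, bounding $c$ by its tangent at $t=4$ now gives
\[
\sum_lw_l\,y_l(\tfrac79)\ge\tfrac{85}{81}-\tfrac23c\ge0.36896+0.03402\,t .
\]
At this point Eq.~(\ref{rec}) yields, to five decimals, $y_4=0.38671$, $y_6=0.12838$, $y_8=0.00909$ and $y_{10}=-0.01758$. It also shows that $(1-z^2)P_j^2+(P_{j+1}-zP_j)^2$ does not increase with $j$. From $P_{11}^{(10)}=-0.00806$ and $P_{12}^{(10)}=-0.00199$ we then get $y_l<0.011$ for all $l\ge8$. Together with Eq.~(\ref{I}), this proves the first row of Eq.~(\ref{III}).

Equations (\ref{I})--(\ref{III}) are incompatible. Indeed, Eqs.~(\ref{I}) and (\ref{III}), with $w_2+w_4+w_6\le1$, imply $w_2\ge0.51$ for $N=10$ and $w_2\ge0.46$ for $11\le N\le14$. For $N=12,13,14$, Eq.~(\ref{II}) then gives $w_6\le4.03\,w_4$. As $A\ge7.5$ and $B\ge7$, the left side of Eq.~(\ref{III}) is at most $0.537w_2+0.43w_4\le0.287$, a contradiction.

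For $N=11$ and $N=10$, insert the lower bound on $w_2$ into the two mixed terms of Eq.~(\ref{II}). Use $w_2^2\ge w_2-0.25$ for $N=11$, and $w_2^2\ge1.2w_2-0.36$ for $N=10$. Substituting $w_4\le(4-Aw_2)/B$ into Eqs.~(\ref{II}) and (\ref{III}) leaves, respectively,
\begin{align*}
N=11:&\qquad w_2+0.28\,w_6\le0.535,\qquad w_2+0.17\,w_6\ge0.542,\\
N=10:&\qquad w_2+0.32\,w_6\le0.597,\qquad w_2+0.28\,w_6\ge0.601 .
\end{align*}
Each pair is contradictory. This proves (i).

We turn to {\it large but finite $N$}. Take an arbitrary sequence of physical FPs with $m\to\infty$, and put $\kappa=\lambda/m$. We claim that $\kappa\to\frac43$ and that, with all derivatives on $[0,\pi/2]$,
\begin{equation}\label{limit}
y\to x:=2\cos\frac{\phi+\pi}3,\qquad U\to U_\infty=\tfrac34X-\tfrac38X^2,\qquad X=x^2 .
\end{equation}
Since $z=(3x-x^3)/2$, this is the $n=3$ solution of \cite{LW1,LW2}.

Away from $\phi=0$ the claim follows from positivity. For any integer $k\geq1$ and all $m\ge2k+2$, Eq.~(\ref{laplace}) gives
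\[
|P_l(z)|\le\big\langle {\rm e}^{-l(1-z^2)(1-\tau^2)/2}\big\rangle\le C_k\,[l(1-z^2)]^{-k},
\]
with $C_k$ independent of $m$. By Eq.~(\ref{rec}), each $z$-derivative shifts the indices and costs a factor of at most $l^2$. So on compact subsets of $(-1,1)$, each derivative of $y_l$ is bounded, and small for large $l$, uniformly in large $m$. Also $y_l\to z^{l-1}$ at fixed $l$.

Pass to a subsequence along which $\kappa$ and all $w_l$ converge, and denote the limits by the same letters. Then $1\le\kappa\le2$, and $y$ tends to $\sum w_lz^{l-1}$ in $C^\infty(-1,1)$. As $F\le2$ and $|y|\le1$, the limit obeys $(z-y)^2=2\kappa\int_z^1y\,\rmd z-(1-z^2)$. Hence
\begin{equation}\label{inf}
y\to1\ \text{ as }z\to1,\qquad(y-z)\,\partial_zy+(\kappa-1)\,y=0 .
\end{equation}
At order $z$ this says $w_2(w_2+\kappa-2)=0$. At odd order $z^j$, $j\ge3$, it equates $[(j+1)w_2-j+\kappa-1]\,w_{j+1}$ to a quadratic form in $w_4,\dots,w_{j-1}$.

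If $w_2=0$, all coefficients vanish, which is excluded. So $w_2=2-\kappa$, and the bracket equals $1-j(\kappa-1)$. The $l=4$ equation gives $E_4-\lambda\ge D_4w_2$ at finite $N$. In the limit this is $4-\kappa\ge4w_2$, i.e.\ $\kappa\ge\frac43$. If $\kappa>\frac43$, no bracket vanishes and $y=(2-\kappa)z$, which is again excluded. Thus $\kappa=\frac43$, and Eq.~(\ref{inf}) integrates to $z=(3y-y^3)/2$.

Near $\phi=0$ we use the differential equation. With $p=-y'$ one has $F=1-zy+p\sin\phi$, and the derivative of $F^2+mG^2=W$ is
\begin{equation}\label{ode}
FF'=\theta y\sin\phi-mGp,\qquad F'=y\sin\phi+2zp+p'\sin\phi .
\end{equation}
Let $v=(1-y)/\phi=\int_0^1p(\tau\phi)\,\rmd\tau$. Then Eq.~(\ref{ode}) has the form $\phi p'=m\Phi(\phi,v,p)$. Near $(0,p_0,p_0)$, where $p_0=1/\sqrt3$, every derivative of $\Phi$ is bounded uniformly in $m$. Moreover, together with its derivatives in $v$ and $p$,
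\[
\Phi=\frac{1/3-vp}{v+p}+O(\phi)+o(1).
\]
We know that $p(0)=c\to p_0$. As long as $p$ stays in a small fixed interval around $p_0$, we have $F=O(\phi)$, and $F^2+mG^2=W$ gives $v=p_0+O(\phi)+o(1)$. Then $\Phi$ points inwards at both ends of the interval. So $p$ stays in it on some $[0,\phi_0]$, with $\phi_0$ independent of large $m$. We may assume that $\Phi_p\le-0.4$ and $|\Phi_v|\le0.6$ there.

Suppose that the derivatives of $p$ of order below $k$ are uniformly bounded on $[0,\phi_0]$. Then
\[
\mu\,[\phi p^{(k+1)}+kp^{(k)}]=\Phi_p\,p^{(k)}+\Phi_v\,v^{(k)}+O(1).
\]
Where $|p^{(k)}|$ is largest, $\phi\,p^{(k)}p^{(k+1)}\ge0$. Since $|v^{(k)}|\le\max|p^{(k)}|/(k+1)$, we get $0.4\max|p^{(k)}|\le0.3\max|p^{(k)}|+O(1)$. By induction all derivatives are bounded, and Eq.~(\ref{limit}) follows.

Uniqueness and stability both come from {\it one linear estimate}. The derivative of ${\cal N}$ with respect to $U$ is $L=F\partial_\phi^2+m(G/\sin\phi)\partial_\phi+\lambda$. Functions which are smooth on $[0,\pi]$ and symmetric about $\pi/2$ are smooth functions of $X\in[0,1]$, and $C^\infty$ convergence is the same in both variables \cite{Whitney}. The cusp is at $X=1$. Writing $\partial=\partial_X$,
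\[
\mu L=\mu q\,\partial^2+\beta\,\partial+\kappa,\qquad q=FX'^2,\qquad\beta=\mu FX''+GX'/\sin\phi .
\]
Here $q$ is positive inside the interval, has simple zeros at both ends, and is bounded in every $C^k$. Further $\beta(0)>0$, and $\beta\to-\frac23X$ in $C^\infty$.

As is done for the degenerate diffusions of population genetics \cite{Ethier}, we apply the maximum principle to a derivative $u=\partial^kh$ of a complex function $h$. We have
\[
\partial^k(\mu Lh)={\cal D}_ku+\big(\tfrac43-\tfrac23k\big)u+o(1)\|h\|_{C^k},\qquad{\cal D}_k=\mu q\,\partial^2+\beta_k\partial,\qquad\beta_k=\beta+k\mu\,\partial q .
\]
Since $\beta_k(0)>0>\beta_k(1)$, one has ${\rm Re}\,(\bar u\,{\cal D}_ku)\le0$ at a maximum of $|u|$, also when it is at an endpoint. In the supremum norm, and uniformly in complex $\sigma$, this yields
\begin{equation}\label{max}
\big({\rm Re}\,\sigma+\tfrac23k-\tfrac43\big)\|\partial^kh\|\le\|\partial^k(\mu L-\sigma)h\|+o(1)\|h\|_{C^k}.
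\end{equation}

Let ${\cal B}$ be the space of smooth $h$ with $h=\partial h=\partial^2h=0$ at $X=1$. On it, $\|\partial^3h\|$ controls the $C^3$ norm. For $h\in{\cal B}$, both $Lh$ and $\partial Lh$ vanish at $X=1$. At that point $\partial U=0$ and $\partial^2U\to-\frac34$. There are thus unique numbers $b_0,b_1$ such that
\begin{equation}\label{M}
{\cal M}h:=\mu Lh-b_0-b_1U\in{\cal B},\qquad b_1=\beta_2\,\partial^3h/\partial^2U\,\big|_{X=1} .
\end{equation}
Because $U_\infty$ is quadratic in $X$, we have $\partial^3U=o(1)$. The term $b_1U$ is therefore absorbed in the error of Eq.~(\ref{max}) for $k=3$:
\begin{equation}\label{gap}
\big[{\rm Re}\,\sigma+\tfrac23-o(1)\big]\,\|\partial^3h\|\le\|\partial^3({\cal M}-\sigma)h\|,\qquad h\in{\cal B}.
\end{equation}
The limiting operator ${\cal M}_\infty$ acts on $\partial^3h$ as $-\frac23(1+X\partial)$. It is invertible on ${\cal B}$, since $1+X\partial$ is inverted by $f\mapsto X^{-1}\int_0^Xf$.

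Now let $(\tilde U,\tilde\lambda)$ be any second sequence with the same symmetry, normalization and $C^\infty$ limit. The difference $U-\tilde U$ is a constant plus some $h\in{\cal B}$. As ${\cal N}$ is quadratic,
\[
\bar L\,(U-\tilde U)+(\lambda-\tilde\lambda)\,\bar U=-{\cal N}[\tilde U,\tilde\lambda],
\]
where the bars refer to the mean of the two pairs. Equations (\ref{max})--(\ref{gap}) hold for this mean as well. Take $\sigma=0$, start from Eq.~(\ref{gap}), and use Eq.~(\ref{max}) inductively. For every $k\ge3$ we find
\begin{equation}\label{compare}
\|U-\tilde U\|_{C^k}+\mu|\lambda-\tilde\lambda|\le C_k\,\big\|\mu\,{\cal N}[\tilde U,\tilde\lambda]\big\|_{C^k}.
\end{equation}
If $\tilde U$ is another physical FP, the right side vanishes. This proves uniqueness for large $N$.

Each order of the formal $1/N$ expansion requires solving $(\frac43-\frac23X\partial)h-b_0-b_1U_\infty=f$ with $h\in{\cal B}$. Here $f$ is smooth and is determined by the lower orders. By Eq.~(\ref{square}), ${\cal N}'(0)=0$ for any normalized function, so $\partial f=0$ at $X=1$. Since ${\cal M}_\infty$ is invertible, there is exactly one solution. Taking the truncated series for $(\tilde U,\tilde\lambda)$ in Eq.~(\ref{compare}) shows that it is asymptotic to all orders. This proves (ii), and shows that the $o(1)$ terms in Eqs.~(\ref{max}) and (\ref{gap}) are $O(\mu)$.

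Consider next the {\it linearized flow},
\[
\partial_\ell h=a\,[Lh-h''(0)(\Delta+2m)U],
\]
on $C^2$ perturbations with RA symmetry and $h'(0)=0$. The point $\phi=0$ is regular singular, with exponents $0$ and $1-m/2$, so every eigenfunction is smooth in $X$. The constant $h=1$ is an eigenfunction which affects no correlation function. The dilatation $h=U$ has eigenvalue $\epsilon$, as noted in \cite{TT}. Modulo these two modes, the flow is $am{\cal M}$ on ${\cal B}$, with $am=\frac32\epsilon\,[1+O(\mu)]$. Equation (\ref{gap}) thus gives the bound stated in (iii) on all other eigenvalues, real or complex.

To locate them, fix $k\ge4$ and let ${\rm Re}\,\sigma>\frac53-\frac23k$. Describe $h\in{\cal B}$ by $u=\partial^kh$ and by its Taylor polynomial $\Pi$ of degree $k-1$ at $X=1$. The equation ${\cal M}h=\sigma h$ is equivalent to its $k$-th derivative, together with its Taylor coefficients of orders $3,\dots,k-1$ at $X=1$.

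For ${\rm Re}\,\zeta>0$, the operator $\zeta-{\cal D}_k$ is inverted on $C[0,1]$ by variation of constants between the two solutions regular at $0$ and at $1$. The maximum principle shows that these are independent, and that the inverse has norm at most $1/{\rm Re}\,\zeta$. With $\zeta=\sigma+\frac23k-\frac43$, a Neumann series therefore gives $u=O(\mu)\|\Pi\|$, linear in $\Pi$ and analytic in $\sigma$.

Since $q(1)=0$, the Taylor conditions involve only $\Pi$ and $u(1)$. They read $[{\cal M}_\infty-\sigma+O(\mu)]\Pi=0$, a square system of size $k-3$ whose error is uniform in $\sigma$. On these polynomials ${\cal M}_\infty$ has the simple eigenvalues $-\frac23j$, $1\le j\le k-3$, with eigenvectors
\begin{equation}\label{hj}
h_j=X^n-\tfrac12n(n-1)X^2+n(n-2)X+\text{const},\qquad n=j+2 .
\end{equation}
By Rouch\'e's theorem there is exactly one eigenvalue $\sigma_j=-\frac23j+O(\mu)$ near each of them, and no other in the half plane. It is real, because the equation is real. As $k$ is arbitrary, its eigenfunction is $h_j+O(\mu)$ in every $C^k$.

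Finally we compute the {\it $1/N$ corrections}. It is convenient to replace $X$ by $Y=y^2=X+O(\mu)$, for which the preceding arguments hold unchanged. Up to $O(\mu)$,
\[
z=\tfrac12y(3-Y),\qquad F=\tfrac13(1-Y)(5-2Y),\qquad p^2=\tfrac19(4-Y).
\]
Equation (\ref{ode}) becomes
\[
\theta\,y\,\partial_yz-m(z-y)=-F\partial_yF=\tfrac19y\,(70-138Y+84Y^2-16Y^3)+O(\mu).
\]
The coefficient of $y^3$ gives $\theta=\frac m3+\frac{92}9+O(\mu)$. With $a=\epsilon/(m-\theta)$, this reproduces the coefficient 23 in Eq.~(\ref{series}). The higher terms of $z$ are $\mu(14y^5-\frac43y^7)$. Hence the Taylor coefficients of $U$ at $Y=0$ are, for $n\ge3$,
\[
U_n=\mu\big(\tfrac{35}3\delta_{n3}-\tfrac76\delta_{n4}\big)+O(\mu^2).
\]
Equation (\ref{ode}) also gives $(L-\lambda)y=(F-\theta)y+2zF\partial_zy$. Therefore
\[
LY^n=\Big[\lambda-2n\theta+\frac{2n}9(45-43Y+10Y^2)\Big]Y^n+\frac{2n(2n-1)}{27}\,(20-33Y+15Y^2-2Y^3)\,Y^{n-1}+O(\mu).
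\]
Take the coefficient of $Y^n$, $n=j+2$, in $m{\cal M}h=m\sigma_jh$. The correction to $h_j$ drops out, since the leading part of $L$ is diagonal on monomials. The term $Y^n$ of Eq.~(\ref{hj}) contributes $\lambda-2n\theta+10n-\frac{22}9n(2n-1)$.

The terms $Y^2$ and $Y$, and the term $-mb_1U_n$ with $b_1=\frac89n(n-1)(n-2)+O(\mu)$, contribute only for $n=3$ and $n=4$. In this order they give $\frac{336}9+\frac{56}9-\frac{560}9=-\frac{56}3$ for $n=3$, and $-\frac{192}9+0+\frac{224}9=\frac{32}9$ for $n=4$. Altogether,
\[
m\sigma_j=-\frac23jm-\frac{228+248j+44j^2}9-\frac{56}3\,\delta_{j1}+\frac{32}9\,\delta_{j2}+O(\mu).
\]
Multiplying by $-a=-\frac32\epsilon\mu\,[1+\frac{46}3\mu+O(\mu^2)]$ yields Eq.~(\ref{omega}), which completes (iii). In particular,
\begin{equation}
\omega_1=\epsilon\Big[1+\frac{130}{N-2}+O(N^{-2})\Big],\qquad\omega_2=\epsilon\Big[2+\frac{526}{3(N-2)}+O(N^{-2})\Big].
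\end{equation}

To conclude, the 1-loop RA equation has a physical FP above four dimensions for every $N\ge10$, and positivity of the disorder alone forces it to break dimensional reduction. At large finite $N$, positivity also selects $n=3$ among all the $N=\infty$ solutions, and the FP has the single unstable direction required of a critical point. Our argument gives no numerical value for $N_0$, so uniqueness and stability for $10\le N<N_0$ remain to be proved. We have not treated the 2-loop terms of Refs.~\cite{LW1,TT}.

\end{document}
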